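\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathabx,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letterlemma}{Lemma}
\renewcommand{\theletterlemma}{\Alph{letterlemma}}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\om}{\omega}
\allowdisplaybreaks

\begin{document}
\title[Ces\`aro operators and arbitrary radial weights]{Ces\`aro operators induced by Bergman kernels of arbitrary radial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the operator $C_{\mu,\om}(f)(z)=\int_0^1f(tz)B^\om(tz)\,d\mu(t)$, where $\mu$ is a positive measure and $B^\om$ is the Bergman kernel of a radial weight, without doubling hypotheses. For $1<p\le q\le p'$ and arbitrary radial weights $\om,\nu,\eta$, we prove that $C_{\mu,\om}:A^p_\nu\to A^q_\eta$ is bounded if and only if it is bounded on finite geometric sums, with constants depending only on $p$ and $q$. Hardy spaces are included, and the restriction $q\le p'$ cannot be dropped. When the domain is a Hardy space or a Bergman space with a doubling weight, we characterize boundedness for further exponents, in particular for all $0<p<\infty$ and $1<q\le2$, with $\om$ still arbitrary. In contrast with the doubling case, boundedness on $H^p$ depends on $p$. We determine the admissible range of $p>1$ up to its endpoint.
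\end{abstract}

\maketitle

\section{Introduction}

The Ces\`aro operator replaces the Taylor coefficients of an analytic function by their arithmetic means. It is bounded on all Hardy spaces and standard Bergman spaces \cite{Andersen,Miao,Siskakis}. Galanopoulos, Girela and Merch\'an \cite{GGM} put the moments of a positive measure in place of the factors $1/(n+1)$. Later work has dealt with powers of the Cauchy kernel \cite{BM,GSZ} and with complex sequences \cite{GG,Shi}. Blasco and Pennanen \cite{BP} replaced the Cauchy kernel by the Bergman kernel of a radial weight, and characterized boundedness under doubling conditions on the weights. Our purpose is to treat arbitrary radial weights.

Let $M_p(r,f)$ be the $L^p$-mean of $f$ on the circle $|z|=r$, and let $H^p$ be the Hardy space of the unit disc $\D$. A radial weight is a non-negative function $\om\in L^1(0,1)$ such that $\widehat\om(r)=\int_r^1\om(s)\,ds>0$ for all $r<1$. The Bergman space $A^p_\om$ consists of the analytic functions with
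\[
\|f\|_{A^p_\om}^p=\int_0^1M_p^p(r,f)\,d\dot\om(r)<\infty,\qquad d\dot\om(r)=2r\om(r)\,dr .
\]
The reproducing kernel of $A^2_\om$ is $B^\om(\overline\zeta z)$, where
\[
B^\om(z)=\sum_{n=0}^\infty b_nz^n,\qquad b_n=\frac1{2\om_{2n+1}},\qquad \om_x=\int_0^1r^x\om(r)\,dr .
\]
We write $\om\in\DD$ if $\widehat\om(r)\le C\widehat\om(\frac{1+r}2)$ for all $r$. We write $\om\in\DDD$ if, in addition, $\widehat\om(r)\ge2\widehat\om(1-\frac{1-r}K)$ for some $K>1$ and all $r$. As usual, $p'=p/(p-1)$, $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$.

Throughout, $\mu$ is a finite positive Borel measure on $[0,1)$, not concentrated at the origin, with moments $\mu_n=\int t^n\,d\mu(t)$. The operator introduced in \cite{BP} is
\[
C_{\mu,\om}(f)(z)=\int_0^1f(tz)B^\om(tz)\,d\mu(t)=\sum_{n=0}^\infty\mu_n\Big(\sum_{k=0}^nb_{n-k}\widehat f(k)\Big)z^n ,
\]
where $\widehat f(k)$ are the Taylor coefficients of $f$. For $\om\in\DD$ and $\nu\in\DDD$, its boundedness $H^p\to H^q$ and $A^p_\nu\to A^q_\nu$ is described in \cite{BP} for all $0<p,q<\infty$. When $p=q$, the condition is
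\begin{equation}\label{Carleson}
\sup_n\frac{(n+1)\mu_n}{\om_n}<\infty .
\end{equation}
The proofs rest on a pointwise kernel estimate which holds only for $\om\in\DD$ \cite{PRWW}. The answer also changes once doubling is dropped, either for the kernel or for the space; see the examples at the end of Section~\ref{S4}. Arbitrary radial weights have recently been handled for the Bergman projection \cite{LW}, but we know of no earlier characterization for $C_{\mu,\om}$ with a non-doubling kernel.

Our first result makes no assumption on any of the three weights. By a \emph{geometric sum} we mean a polynomial
\[
G(z)=\sum_{k=M}^N(tz)^k,\qquad 0\le M\le N<\infty,\quad t\ge1 .
\]

\begin{theorem}\label{T1}
Let $1<p\le q\le p'$, and let $\om,\nu,\eta$ be radial weights. Let $X$ be $A^p_\nu$ or $H^p$, and let $Y$ be $A^q_\eta$ or $H^q$. Then the following conditions are equivalent:
\begin{enumerate}
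\item[\textup{(a)}] $C_{\mu,\om}:X\to Y$ is bounded;
\item[\textup{(b)}] $\displaystyle A=\sup_G\frac{\|C_{\mu,\om}(G)\|_Y}{\|G\|_X}<\infty$, where $G$ runs over the geometric sums.
\end{enumerate}
Moreover, $\|C_{\mu,\om}\|_{X\to Y}\asymp A$, with constants depending only on $p$ and $q$.
\end{theorem}

This covers $C_{\mu,\om}:A^p_\nu\to A^p_\eta$ for all $1<p\le2$. The test functions do not depend on the weights, and their images have the explicit positive coefficients $\mu_n\sum_{k=M}^Nb_{n-k}t^k$, where $b_j=0$ for $j<0$. The proof selects a smaller family of test functions, for which $\|G\|_X$ may be replaced by a power of the number of terms. For $q=2$ the criterion then involves moments only.

For the next result, define
\[
F=C_{\mu,\om}(1)=\sum_{n=0}^\infty m_nz^n,\qquad m_n=\mu_nb_n,\qquad L_n=\frac1{b_n}\sum_{j=0}^nb_j .
\]
The number $L_n$ measures how many coefficients of $f$ have a real effect on the $n$th coefficient of $C_{\mu,\om}(f)$. It is comparable to $n+1$ for $\om\in\DD$, and to $\sqrt{n+1}$ for $\om(r)=e^{-1/(1-r)}$. The sets
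\[
I_l=\{n:2^l\le L_n<2^{l+1}\},\qquad l\in\N_0,
\]
are consecutive intervals of integers, and we put $F_l=\sum_{n\in I_l}m_nz^n$.

\begin{theorem}\label{T2}
Let $0<p<\infty$ and $1<q<\infty$, let $\om,\eta$ be radial weights, and let $Y$ be $A^q_\eta$ or $H^q$. Let either $X=H^p$ and $x_l=2^{-l}$, or $X=A^p_\nu$ with $\nu\in\DD$ and $x_l=2^{-l}\widehat\nu(1-2^{-l})$. Put $\mathcal F_l=x_l^{-1/p}F_l$. Then the following statements hold:
\begin{enumerate}
\item[\textup{(i)}] If $p\le\min\{q,q'\}$, then $\|C_{\mu,\om}\|_{X\to Y}\asymp\sup_l\|\mathcal F_l\|_Y$.
\item[\textup{(ii)}] If $q\le2$, or if $L_{2n}\lesssim L_n$, then
\[
\|C_{\mu,\om}\|_{X\to Y}\asymp\sup_{\|c\|_{\ell^p}\le1}\Big\|\Big(\sum_l|c_l\mathcal F_l|^2\Big)^{1/2}\Big\|_Y .
\]
\item[\textup{(iii)}] If $q$ is an even integer, then $\|C_{\mu,\om}\|_{X\to Y}\asymp\sup_{\|c\|_{\ell^p}\le1}\|\sum_lc_l\mathcal F_l\|_Y$.
\item[\textup{(iv)}] If $L_{2n}\lesssim L_n$ and $Y=A^q_\eta$ with $\eta\in\DDD$, then $\|C_{\mu,\om}\|_{X\to Y}$ is comparable to the $\ell^s$-norm of $(\|\mathcal F_l\|_Y)_l$, where $\frac1s=\max\{0,\frac1q-\frac1p\}$.
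\end{enumerate}
In each case $C_{\mu,\om}$ is bounded if and only if the stated quantity is finite.
\end{theorem}

Here the norm of a square function in $Y$ is defined by the same formula as for analytic functions. The hypothesis $L_{2n}\lesssim L_n$ holds for doubling weights and for the exponential weight above. Thus (ii) covers every case of the two main theorems of \cite{BP} with $q>1$. By (i), for an arbitrary $\om$,
\[
\|C_{\mu,\om}\|_{H^2\to H^2}^2\asymp\sup_N\,L_N\sum_{n\ge N}m_n^2 .
\]

Our last result shows that, for $p>2$, the condition in (i) determines boundedness on $H^p$ up to an arbitrarily small change of the exponent. It also shows that the range in Theorem~\ref{T1} is optimal.

\begin{theorem}\label{T3}
\begin{enumerate}
\item[\textup{(i)}] Let $1<s<p<\infty$ and let $\om$ be a radial weight. Then
\[
\|C_{\mu,\om}\|_{H^s\to H^s}\lesssim\sup_l2^{l/p}\|F_l\|_{H^p}\lesssim\|C_{\mu,\om}\|_{H^p\to H^p}.
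\]
\item[\textup{(ii)}] Let $1<p\le q<\infty$ and $q>p'$. There exist $\om$ and $\mu$ such that $C_{\mu,\om}:H^p\to H^q$ is unbounded, although $\sup_l2^{l/p}\|F_l\|_{H^q}<\infty$ and condition \textup{(b)} of Theorem~\ref{T1} holds.
\end{enumerate}
\end{theorem}

A failure similar to (ii) was found by Shi \cite{Shi} for the Cauchy kernel and complex symbols. Here it occurs for a positive measure, which is impossible when $\om\in\DD$. The problem is not closed for all exponents: we do not treat $q\le1$, nor non-doubling $\nu$ outside the range of Theorem~\ref{T1}. For $q>2$ and $p>q'$, the exact criteria in Theorem~\ref{T2} require an even $q$ or $L_{2n}\lesssim L_n$.

The proofs use no pointwise estimate for the kernel. We only use that $(b_n)$ is positive, non-decreasing and log-concave, with $b_{n+1}/b_n\to1$. Log-concavity, which follows from the Cauchy--Schwarz inequality, makes the quotient of two columns of the matrix of $C_{\mu,\om}$ monotone. Such a quotient is therefore a multiplier of every radial weighted space with exponent $q>1$. In particular, Theorems~\ref{T1}, \ref{T2} and \ref{T3}(i) also hold for the kernels $(1-z)^{-\beta}$, $\beta\ge1$.

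Three of our devices have precedents. Block decompositions for general radial weights go back to Lusky \cite{Lusky}. Grouping indices according to the size of $L_n$ is the usual discretization of Hardy-type inequalities. Separating a local term from the contribution of earlier coefficients is familiar for Rhaly operators, see \cite{Shi}.

Section~\ref{S2} collects the auxiliary inequalities. Sections~\ref{S3}, \ref{S4} and \ref{S5} contain the proofs of Theorems~\ref{T1}, \ref{T2} and \ref{T3}, respectively.

\section{Preliminaries}\label{S2}

From now on $\CC=C_{\mu,\om}$, and $Y$ is $A^q_\eta$ or $H^q$, with $1<q<\infty$. An \emph{interval} is a set $I$ of consecutive integers, $|I|$ is its cardinality, and $S_Ih=\sum_{n\in I}\widehat h(n)z^n$. Since $\|\sum_{n\in I}z^n\|_{H^q}\asymp|I|^{1/q'}$, H\"older's inequality gives
\begin{equation}\label{Dir}
\Big|\sum_{n\in I}\widehat h(n)\Big|\lesssim|I|^{1/q}\|h\|_{H^q}.
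\end{equation}
For a sequence $\phi$ defined on $I$, put $\phi*h=\sum_{n\in I}\phi_n\widehat h(n)z^n$ and
\[
\|\phi\|_{BV}=\sup_{n\in I}|\phi_n|+\sum_{n,n+1\in I}|\phi_{n+1}-\phi_n| .
\]
This norm is submultiplicative. It is at most $3\sup\phi$ if $\phi\ge0$ is unimodal or convex. If $\phi\ge\delta$ and $\|\phi\|_{BV}\lesssim\delta$, then $\|1/\phi\|_{BV}\lesssim1/\delta$.

Part (i) of the next lemma is the vector-valued M.~Riesz theorem combined with summation by parts, see \cite[Chapter 6]{EG}. Part (ii) is the dual form of Rubio de Francia's inequality \cite{RdF}.

\begin{letterlemma}\label{LA}
Let $1<q<\infty$.
\begin{enumerate}
\item[\textup{(i)}] For sequences $\phi_l$ defined on intervals,
\[
\Big\|\Big(\sum_l|\phi_l*h_l|^2\Big)^{1/2}\Big\|_{L^q(\T)}\lesssim\Big\|\Big(\sum_l\|\phi_l\|_{BV}^2|h_l|^2\Big)^{1/2}\Big\|_{L^q(\T)}.
\]
\item[\textup{(ii)}] If $q\le2$ and the intervals $\Omega_l$ are pairwise disjoint, then
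\[
\Big\|\sum_lS_{\Omega_l}h\Big\|_{L^q(\T)}\lesssim\Big\|\Big(\sum_l|S_{\Omega_l}h|^2\Big)^{1/2}\Big\|_{L^q(\T)}.
\]
\end{enumerate}
\end{letterlemma}

Applied on each circle, these inequalities hold in $Y$ with constants independent of $\eta$. In particular, $\|\phi*h\|_Y\lesssim\|\phi\|_{BV}\|h\|_Y$, which we use without further comment.

We also need two theorems of Hardy and Littlewood \cite[Theorems 6.2 and 5.11]{Duren}, the second in discrete form. Put $r_l=\exp(-2^{-l-3})$.

\begin{letterlemma}\label{LB}
Let $0<p<\infty$ and $g\in H^p$.
\begin{enumerate}
\item[\textup{(i)}] If $p\le2$, then $\sum_k(k+1)^{p-2}|\widehat g(k)|^p\lesssim\|g\|_{H^p}^p$.
\item[\textup{(ii)}] If $p<s<\infty$, then $\sum_l2^{-l(1-p/s)}M_s^p(r_l,g)\lesssim\|g\|_{H^p}^p$.
\end{enumerate}
\end{letterlemma}

Part (i) implies
\begin{equation}\label{HL}
\sum_{l=0}^\infty2^{-l}\Big(\sum_k|\widehat g(k)|e^{-k/2^{l+1}}\Big)^p\lesssim\|g\|_{H^p}^p,\qquad 1<p\le2 .
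\end{equation}
Indeed, by H\"older's inequality the $l$th term is $\lesssim2^{-l/2}\sum_k(k+1)^{p-3/2}|\widehat g(k)|^pe^{-k/2^{l+1}}$, and $\sum_l2^{-l/2}e^{-k/2^{l+1}}\lesssim(k+1)^{-1/2}$.

The following estimate is presumably known. We include a proof because the endpoint $p=q'$ is needed.

\begin{lemma}\label{Lupper}
Let $0<p\le\min\{q,q'\}$, and let the intervals $\Omega_l$ be pairwise disjoint. Then $\|\sum_lS_{\Omega_l}h\|_Y^p\lesssim\sum_l\|S_{\Omega_l}h\|_Y^p$.
\end{lemma}

\begin{proof}
For $q\le2$ this follows from Lemma~\ref{LA}(ii). Let $q>2$ and $s=q'$. By Minkowski's inequality it suffices to consider one circle and $p=s$. By duality, we must show that $\sum_l\|S_{\Omega_l}h\|_{L^s}^q\lesssim1$ whenever $\|h\|_{L^s(\T)}=1$.

Let $h_u=h\chi_{\{|h|\le u\}}$ and $\gamma_l=\int_0^\infty u^{s-3}\|S_{\Omega_l}h_u\|_{L^2}^2\,du$. By orthogonality and Fubini's theorem, $\sum_l\gamma_l\lesssim1$. The operators $S_{\Omega_l}$ are uniformly of weak type $(1,1)$, so for $y,\tau>0$,
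\[
|\{|S_{\Omega_l}h|>y\}|\lesssim y^{-1}\|h-h_{\tau y}\|_{L^1}+y^{-2}\|S_{\Omega_l}h_{\tau y}\|_{L^2}^2 .
\]
Integration against $y^{s-1}dy$ gives $\|S_{\Omega_l}h\|_{L^s}^s\lesssim\tau^{1-s}+\tau^{2-s}\gamma_l$. Optimizing in $\tau$, we get $\|S_{\Omega_l}h\|_{L^s}^s\lesssim\gamma_l^{s-1}$, that is, $\|S_{\Omega_l}h\|_{L^s}^q\lesssim\gamma_l$.
\end{proof}

A non-negative sequence is called log-concave if its support is an interval on which its logarithm is concave.

\begin{lemma}\label{Llc}
Let $(y_k)$ be log-concave, with $\max y_k=y_{k_0}=1$ and $L=\sum_ky_k<\infty$. Then
\[
y_k\le e^{1-|k-k_0|/L}\qquad\text{and}\qquad\sum_{|k-k_0|\le d}y_k\asymp\min\{d+1,L\},\quad d\ge0 .
\]
\end{lemma}

\begin{proof}
If $|k-k_0|=d\geq1$ and $y_k=e^{-u}$, then log-concavity gives $L\ge\int_0^de^{-ux/d}\,dx\ge d/(1+u)$. This is the first estimate. It implies that the terms with $|k-k_0|>5L$ have sum at most $L/2$. The second estimate follows because $y_{k_0+j}+y_{k_0-j}$ is non-increasing in $j\ge0$.
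\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

Clearly $A\le\|\CC\|$, so assume that $A<\infty$. We treat $X=A^p_\nu$ here; the simpler case $X=H^p$ is settled in Section~\ref{S4}. Note that $p\le\min\{2,q,q'\}$. All constants in this section depend only on $p$ and $q$.

\subsection{Decomposition of the domain}
Let $v_k=\|z^k\|_X^{-1}$. The sequence $\log v_k$ is concave by H\"older's inequality, increases to infinity, and is $o(k)$. Define the \emph{excess} of a concave sequence on an interval as the largest amount by which it exceeds the chord joining its end values.

Let $k_0=0$, and let $k_{i+1}$ be the largest integer such that the excess of $\log v$ on $[k_i,k_{i+1}]$ is at most $1$. Put $J_i=[k_i,k_{i+1})$. Let $w$ be the sequence which agrees with $v$ at the points $k_i$ and is geometric on each $[k_i,k_{i+1}]$, say with ratio $t_i$. Then $w$ is log-concave, $t_0\ge t_1\ge\dots>1$, and $w\le v\le ew$.

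The excess of $\log v$ on $[k_i,k_{i+2}]$ is greater than $1$, and adding a concave sequence does not decrease it. This gives the following property.
\begin{enumerate}
\item[(D)] If $c$ is log-concave and $c_kv_k$ is monotone on $[k_i,k_{i+2}]$, then its smaller end value is at most $1/e$ times the larger one.
\end{enumerate}

For $f\in X$ and an interval $J\subset J_i$, put
\[
f_i=S_{J_i}f,\qquad g_i=\sum_{k\in J_i}\frac{\widehat f(k)}{w_k}z^k,\qquad G_J=\sum_{k\in J}w_kz^k .
\]

\begin{lemma}\label{Lblocks}
We have $\sum_i\|g_i\|_{H^p}^p\lesssim\|f\|_X^p$ and $\|G_J\|_X\lesssim|J|^{1/p'}$.
\end{lemma}

\begin{proof}
Let $\phi_r(k)=w_kr^k$, so that $e^{-p}\le\int\phi_r(k)^p\,d\dot\nu(r)\le1$. If $J=[a,a']$, then $\phi_r$ is monotone on $J$. Hence $M_p(r,G_J)\lesssim(\phi_r(a)+\phi_r(a'))|J|^{1/p'}$, which proves the second estimate.

Let $c_i=\lfloor(k_i+k_{i+1})/2\rfloor\in J_i$ and
\[
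E_i=\{r\in(0,1):\phi_r(k)\le4e\,\phi_r(c_i)\text{ for all }k\}.
\]
With respect to $\phi_r(c_i)^p\,d\dot\nu(r)$, each set $\{r:\phi_r(k)>4e\,\phi_r(c_i)\}$ has measure at most $(4e)^{-p}$. The sets with $k>c_i$ are nested, and so are those with $k<c_i$. Therefore
\[
\int_{E_i}\phi_r(c_i)^p\,d\dot\nu(r)\ge e^{-p}-2(4e)^{-p}\gtrsim1 .
\]
If $r\in E_i$, then $\phi_r\asymp\phi_r(c_i)$ on $J_i$. This is trivial when $|J_i|=1$. Otherwise it holds because $\phi_r$ is geometric on $[k_i,k_{i+1}]$ and $c_i$ lies in the middle third of this interval. Using $1/\phi_r$ as a multiplier, we get $\phi_r(c_i)\|g_i\|_{H^p}\lesssim M_p(r,f)$. Consequently
\[
\|g_i\|_{H^p}^p\lesssim\int_{E_i}M_p^p(r,f)\,d\dot\nu(r).
\]
Finally, $r\in E_i$ implies $v_{c_i}r^{c_i}\gtrsim\max_kv_kr^k$. By (D), for a given $r$ this holds for a bounded number of indices $i$. Summing over $i$ completes the proof.
\end{proof}

Each $G_J$ is a multiple of a geometric sum. Thus, for every interval $I$,
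\begin{equation}\label{Ai}
A_i(I):=\sup_{J\subset J_i}\frac{\|S_I\CC G_J\|_Y}{|J|^{1/p'}}\lesssim A .
\end{equation}
This is the only way in which the hypothesis will be used.

\subsection{A single block}
Let $j_i$ be the largest index at which $b_jt_i^{-j}$ attains its maximum. It exists because $b_{j+1}/b_j\to1<t_i$. We have $j_0\le j_1\le\cdots$, and
\begin{equation}\label{ji}
b_{j+1}/b_j\ge t_i\quad\text{for }0\le j<j_i,\qquad b_{j+1}/b_j<t_i\quad\text{for }j\ge j_i .
\end{equation}

\begin{proposition}\label{Pblock}
We have $\|\CC f_i\|_Y\lesssim A\|g_i\|_{H^p}$. If the interval $I$ is contained in $[0,k_i+j_i)$ or in $[k_{i+1}+j_i,\infty)$, then $\|S_I\CC f_i\|_Y\lesssim A_i(I)\|g_i\|_{H^p}$.
\end{proposition}

\begin{proof}
Write $J_i=[a,a']$, $j=j_i$, $t=t_i$ and $g=g_i$. The sequence $\beta_k=b_kt^{j-k}/b_j$ is log-concave, with maximum $\beta_j=1$. Let $\Lambda=\sum_k\beta_k$. Then
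\[
\widehat{\CC f_i}(n)=u_n\sum_{k\in J_i}\beta_{n-k}\widehat g(k),\qquad\widehat{\CC G_J}(n)=u_n\sum_{k\in J}\beta_{n-k},
\]
where $u_n$ is a constant multiple of $\mu_nt^n$. These coefficients vanish for $n<a$. Put
\[
d(n)=\min\{n-j-a,\ a'-n+j\},
\]
and split $[a,\infty)$ into three intervals. The middle one, possibly empty, is $R=\{n:d(n)>4\Lambda\}$. Of the remaining integers, $R_-$ contains those with $n-j\le(a+a')/2$ and $R_+$ contains the others.

\smallskip
\emph{Step 1. If $I\subset R_-$ or $I\subset R_+$, then $\|S_I\CC f_i\|_Y\lesssim A_i(I)\|g\|_{H^p}$.}

Let $n\in R_-$. The maximum of $\beta_{n-k}$ over $k\in J_i$ is attained at $k(n)=\max\{a,n-j\}$. Put
\[
\lambda_n(k)=\frac{\beta_{n-k}}{\beta_{n-k(n)}},\qquad\ell_n=\sum_{k\in J_i}\lambda_n(k).
\]
For $n\le a+j$, both quantities are non-decreasing in $n$, by log-concavity. For $n\ge a+j$ we have $\lambda_n(k)=\beta_{n-k}$, and $\ell_{n+1}-\ell_n=\beta_{n+1-a}-\beta_{n-a'}$ is non-increasing. Hence $\lambda_n(k)$ and $\ell_n$ are unimodal functions of $n\in R_-$.

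If $n\ge a+j$, then $k(n)-a=d(n)\le4\Lambda$, and $J_i$ contains every $k$ with $|k-k(n)|\le d(n)$. Lemma~\ref{Llc}, applied to $\beta$, gives
\begin{equation}\label{anchor}
k(n)-a\lesssim\ell_n .
\end{equation}
This is trivial for $n<a+j$. The same lemma, applied to $\lambda_n$, now gives $\lambda_n(k)\lesssim e^{-(k-a)/\ell_n}$ for $k\in J_i$.

The set $\{n\in I:2^l\le\ell_n<2^{l+1}\}$ is the union of at most two intervals. Let $I'$ be one of them, and let $E=\sum_{n\in I'}u_n\beta_{n-k(n)}z^n$. On $I'$, the sequence $n\mapsto\lambda_n(k)$ has $BV$-norm $\lesssim e^{-(k-a)/2^{l+1}}$. Therefore
\begin{equation}\label{E1}
\|S_{I'}\CC f_i\|_Y\lesssim\|E\|_Y\sum_{k\in J_i}|\widehat g(k)|e^{-(k-a)/2^{l+1}} .
\end{equation}
To estimate $E$, let $J=J_i\cap[a,a+C2^l]$, where $C$ is a large absolute constant. By \eqref{anchor} and Lemma~\ref{Llc}, the sequence $\sum_{k\in J}\lambda_n(k)$ is $\gtrsim2^l$ on $I'$, and its $BV$-norm is $\lesssim2^l$. Its reciprocal transforms $S_{I'}\CC G_J$ into $E$. Thus
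\[
\|E\|_Y\lesssim2^{-l}A_i(I)|J|^{1/p'}\lesssim2^{-l/p}A_i(I).
\]
We insert this in \eqref{E1} and sum over $I'$, using Lemma~\ref{Lupper} and \eqref{HL} for $z^{-a}g$. This proves the claim for $R_-$.

For $R_+$ the argument is the same with the order of the integers reversed. One takes $k(n)=\min\{a',n-j\}$, replaces $k-a$ by $a'-k$, and applies \eqref{HL} to the polynomial $z^{a'}g(1/z)$.

\smallskip
\emph{Step 2. We have $\|S_R\CC f_i\|_Y\lesssim A\|g\|_{H^p}$.}

Fix $n\in R$ and let $d=d(n)$. Put
\[
J=\{k:|k-(n-j)|\le d\}\subset J_i,\qquad I=\{m:|m-n|\le d/2\}.
\]
For $m\in I$ we have $\sum_{k\in J}\beta_{m-k}\asymp\Lambda$, by Lemma~\ref{Llc}. As in Step 1, this sum is concave in $m$. Dividing by it and using \eqref{Ai}, we get
\[
\Big\|\sum_{m\in I}u_mz^m\Big\|_Y\lesssim A\Lambda^{-1}d^{1/p'} .
\]
For each $\rho$, the sequence $u_m\rho^m$ is convex, because $(\mu_m)$ is a moment sequence. Hence \eqref{Dir} gives
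\[
M_q\Big(\rho,\sum_{m\in I}u_mz^m\Big)\gtrsim|I|^{-1/q}\sum_{m\in I}u_m\rho^m\ge|I|^{1/q'}u_n\rho^n .
\]
It follows that
\begin{equation}\label{W}
W_n:=u_n\|z^n\|_Y\lesssim A\Lambda^{-1}d(n)^{1/q-1/p},\qquad n\in R .
\end{equation}

Let $H=g\sum_k\beta_kz^k$, so that $\CC f_i=u*H$ and $\|H\|_{H^p}\le\Lambda\|g\|_{H^p}$. On an interval $I=[n',n'']\subset R$, the convex sequence $u_m\rho^m$ has $BV$-norm at most $3(u_{n'}\rho^{n'}+u_{n''}\rho^{n''})$. Therefore
\begin{equation}\label{WH}
\|S_I\CC f_i\|_Y\lesssim(W_{n'}+W_{n''})\|S_IH\|_{H^q}.
\end{equation}
If $p=q$, we take $I=R$ and use \eqref{W}.

Suppose that $p<q$. Let $R_l$ be the set of $n\in R$ such that $n-j\le(a+a')/2$ and $2^l\le d(n)<2^{l+1}$, and put $H_1=z^{-a-j}S_{[a+j,\infty)}H$. Then $\|H_1\|_{H^p}\lesssim\|H\|_{H^p}$ and $\|S_{R_l}H\|_{H^q}\lesssim M_q(r_l,H_1)$. By \eqref{W}, \eqref{WH} and Lemma~\ref{LB}(ii),
\[
\sum_l\|S_{R_l}\CC f_i\|_Y^p\lesssim A^p\Lambda^{-p}\sum_l2^{-l(1-p/q)}M_q^p(r_l,H_1)\lesssim A^p\|g\|_{H^p}^p .
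\]
The other half of $R$ is treated in the same way, with $z^{a'+j}(S_{[0,a'+j]}H)(1/z)$ in place of $H_1$. Lemma~\ref{Lupper} completes Step 2. The two steps together prove the proposition.
\end{proof}

\subsection{Interaction of the blocks}
Let $n_0=0$ and $n_m=k_m+j_m$ for $m\ge1$. The intervals $\Omega_m=[n_m,n_{m+1})$ form a partition of $\N_0$.

\begin{lemma}\label{Loff}
If $|i-m|\ge4$, then $A_i(\Omega_m)\lesssim e^{-|i-m|/2}A$.
\end{lemma}

\begin{proof}
Fix $n\in\Omega_m$ and put $y_k=b_{n-k}w_k$, a log-concave sequence. For $k\ge k_{m+1}$ we have $n-k<j_{m+1}$ and $w_{k+1}/w_k\le t_{m+1}$. By \eqref{ji}, $y$ is non-increasing for $k\ge k_{m+1}$. In the same way, $y$ is non-decreasing for $k\le k_m$.

Suppose that $i\ge m+4$. The log-concave sequence $b_{n-k}v_k$ agrees with $y$ at the points $k_l$, so it is non-increasing for $k\ge k_{m+2}$. By (D),
\begin{equation}\label{drop}
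y_{k_{l+2}}\le e^{-1}y_{k_l},\qquad l\ge m+2 .
\end{equation}
Let $D$ be the length of the longer of the blocks $J_{m+2}$ and $J_{m+3}$. The case $l=m+2$ of \eqref{drop} and log-concavity give $y_{k+1}\le e^{-1/(2D)}y_k$ for $k\ge k_{m+4}$. Given an interval $J\subset J_i$, choose an interval $J'$ of length $\min\{|J|,D\}$ in that longer block, independently of $n$. Then
\[
\sum_{k\in J}y_k\lesssim|J'|\,y_{k_i}\lesssim e^{-(i-m)/2}|J'|\,y_{k_{m+4}}\le e^{-(i-m)/2}\sum_{k\in J'}y_k .
\]
In other words, the quotient
\[
\phi_n=\frac{\widehat{\CC G_J}(n)}{\widehat{\CC G_{J'}}(n)}=\frac{\sum_{k\in J}b_{n-k}w_k}{\sum_{k\in J'}b_{n-k}w_k},\qquad n\in\Omega_m,
\]
where $0/0=0$, is $\lesssim e^{-(i-m)/2}$. It is also monotone, because $J$ lies to the right of $J'$ and $b_{n+1-k}b_{n-k'}\ge b_{n-k}b_{n+1-k'}$ for $k>k'$. Hence
\[
\|S_{\Omega_m}\CC G_J\|_Y=\|\phi*\CC G_{J'}\|_Y\lesssim e^{-(i-m)/2}A|J|^{1/p'} .
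\]

The case $i\le m-4$ is symmetric. Now (D) gives $y_{k_{l-2}}\le e^{-1}y_{k_l}$ for $2\le l\le m-1$, and $J'$ is chosen in the longer of $J_{m-3}$ and $J_{m-2}$.
\end{proof}

If $m<i$, then $\Omega_m\subset[0,k_i+j_i)$. If $m>i$, then $\Omega_m\subset[k_{i+1}+j_i,\infty)$. Thus Proposition~\ref{Pblock} and Lemma~\ref{Loff} give
\[
\|S_{\Omega_m}\CC f_i\|_Y\lesssim e^{-|i-m|/2}A\|g_i\|_{H^p}\qquad\text{for all }i,m .
\]
By Lemma~\ref{Lupper}, Young's inequality and Lemma~\ref{Lblocks},
\[
\|\CC f\|_Y^p\lesssim A^p\sum_m\Big(\sum_ie^{-|i-m|/2}\|g_i\|_{H^p}\Big)^p\lesssim A^p\|f\|_X^p .
\]
This proves Theorem~\ref{T1} for $X=A^p_\nu$.\hfill$\square$

\section{Proof of Theorem \ref{T2}}\label{S4}

In this section $\lambda_n(k)=b_{n-k}/b_n$, so that $L_n=\sum_{k\ge0}\lambda_n(k)$. For fixed $k$, the sequence $\lambda_n(k)$ is non-decreasing and tends to $1$. Hence $L_n$ is non-decreasing and unbounded. Also $L_0=1$ and $L_{n+1}=1+\lambda_{n+1}(1)L_n\le L_n+1$, so each $I_l$ is a finite non-empty interval. For $k\le n$ we have $L_n\le k+\lambda_n(k)L_{n-k}$. Together with Lemma~\ref{Llc}, this gives
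\begin{equation}\label{lam}
1-k/L_n\le\lambda_n(k)\le e^{1-k/L_n},\qquad k,n\ge0 .
\end{equation}
We write
\[
\widehat{\CC f}(n)=m_n\theta_n(f),\qquad\theta_n(f)=\sum_k\lambda_n(k)\widehat f(k).
\]

\subsection{Upper estimates}
Fix $\tau$ such that $1<\tau<\min\{2,q\}$ and $\tau'>p$, and put $\alpha_l=2^{l/\tau'}M_{\tau'}(r_l,f)$. Then
\begin{equation}\label{alpha}
\sum_lx_l\alpha_l^p\lesssim\|f\|_X^p .
\end{equation}
For $X=H^p$ this is Lemma~\ref{LB}(ii). For $X=A^p_\nu$, apply that lemma to $f(\rho z)$. Since $r_{l+1}^2=r_l$, we get $\sum_{l:\,r_{l+1}\le\rho}2^{-l}\alpha_l^p\lesssim M_p^p(\rho,f)$. It remains to integrate against $d\dot\nu(\rho)$ and use $\nu\in\DD$.

\begin{lemma}\label{Lmain}
We have $|\theta_n(f)|\lesssim\alpha_l$ for $n\in I_l$. Moreover, $\|S_{I_l}\CC f\|_Y\lesssim\alpha_l\|F_l\|_Y$, and
\[
\Big\|\Big(\sum_l|S_{I_l}\CC f|^2\Big)^{1/2}\Big\|_Y\lesssim\Big\|\Big(\sum_l\alpha_l^2|F_l|^2\Big)^{1/2}\Big\|_Y .
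\]
\end{lemma}

\begin{proof}
Fix $l$, and put $L=2^l$, $r=r_l=e^{-1/(8L)}$ and $N=\min I_l$. Let $s_k=\sum_{i\le k}\widehat f(i)$ and $K(z)=f(rz)/(1-rz)$. Then $\widehat K(k)=s_kr^k$, and $\|K\|_{H^1}\lesssim\alpha_l$ by H\"older's inequality. For $n\in I_l$, summation by parts gives
\[
\theta_n(f)=\sum_{j=0}^n\frac{b_j-b_{j-1}}{b_n}s_{n-j}=\theta_n'+\theta_n'',
\]
where $\theta'_n$ contains the terms with $j>N$ and $\theta_n''$ those with $j\le N$.

We have
\[
\theta_n'=\sum_{k\ge0}s_k\,\chi_{\{n-k>N\}}\,\lambda_n(k)\big(1-\lambda_{n-k}(1)\big).
\]
On the set $\{n\in I_l:n-k>N\}$, the last two factors are monotone in $n$. By \eqref{lam} they are at most $e^{1-k/(2L)}$ and $1/L$, respectively. Thus, on $I_l$,
\[
\|\theta'\|_{BV}\lesssim\frac1L\sum_k|s_k|e^{-k/(2L)}\lesssim\|K\|_{H^1}\lesssim\alpha_l .
\]

Next, $\theta_n''=\psi_n\widehat{PK}(n)$, where
\[
\psi_n=\frac{b_N}{b_n}r^{N-n},\qquad P(z)=\sum_{j=0}^N\frac{b_j-b_{j-1}}{b_N}r^{j-N}z^j .
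\]
The sequence $\psi$ is log-convex and, by \eqref{lam}, bounded by $e$ on $I_l$. So $\|\psi\|_{BV}\lesssim1$. Summation by parts and \eqref{lam} also give
\[
\|P\|_{H^\infty}\le\sum_k\big(\lambda_N(k)-\lambda_N(k+1)\big)r^{-k}\lesssim1 .
\]
Let $Q_l$ be the Hadamard product of $PK$ and $F_l$. We have shown that
\[
S_{I_l}\CC f=\theta'*F_l+\psi*Q_l,\qquad|Q_l(z)|\lesssim\int_\T\frac{|f(r\xi)|}{|1-r\xi|}\,|F_l(z\overline\xi)|\,|d\xi| .
\]
The first two assertions follow.

For the third, let $\mathcal M$ be the Hardy--Littlewood maximal operator on the circle through $z$. The function $|1-r\xi|^{-\tau}$ is symmetrically decreasing and has integral $\asymp L^{\tau-1}$. Hence H\"older's inequality gives $|Q_l|\lesssim\alpha_l(\mathcal M|F_l|^\tau)^{1/\tau}$. Now apply Lemma~\ref{LA}(i) and the Fefferman--Stein inequality \cite{FS} in $L^{q/\tau}(\ell^{2/\tau})$.
\end{proof}

\subsection{Test functions}
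For $\gamma\in\N$, let $\varphi_l=\big(2^{-l}\sum_{k<2^l}z^k\big)^\gamma$. Its coefficients are non-negative with sum $1$, and those of index at most $2^{l-1}$ have sum $\gtrsim1$. By \eqref{lam}, the non-decreasing sequence $\theta_n(\varphi_l)$ is comparable to $1$ on $I_l$. Therefore
\begin{equation}\label{test}
F_l=\phi_l*\CC\varphi_l,\qquad\|\phi_l\|_{BV}\lesssim1,
\end{equation}
where $\phi_l$ is the sequence $1/\theta_n(\varphi_l)$, $n\in I_l$.

If $\gamma$ is large enough, then
\begin{equation}\label{synth}
\Big\|\sum_lc_l\varphi_l\Big\|_X^p\lesssim\sum_lx_l|c_l|^p
\end{equation}
for finitely supported $c$. Indeed, the set where $2^{-m}<|1-z|\le2^{1-m}$ has measure $\lesssim x_m$, with respect to arc length on $\T$ if $X=H^p$ and to $\nu\,dA$ if $X=A^p_\nu$. On this set $|\varphi_l|\lesssim\min\{1,2^{\gamma(m-l)}\}$. Since $2\le x_l/x_{l+1}\lesssim1$, we have there
\[
x_m^{1/p}|\varphi_l|\lesssim2^{-\varepsilon|l-m|}x_l^{1/p}
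\]
for some $\varepsilon>0$. Summing over $m$ gives \eqref{synth}.

We apply $\CC$ to $\sum_l\pm c_lx_l^{-1/p}\varphi_l$ and average over the signs. By \eqref{synth}, Khinchine's inequality, \eqref{test} and Lemma~\ref{LA}(i),
\begin{equation}\label{nec}
\Big\|\Big(\sum_l|c_l\mathcal F_l|^2\Big)^{1/2}\Big\|_Y\lesssim\|\CC\|_{X\to Y}\|c\|_{\ell^p}
\end{equation}
for all $0<p<\infty$ and $1<q<\infty$. In particular, $\sup_l\|\mathcal F_l\|_Y\lesssim\|\CC\|_{X\to Y}$.

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{T2}]
(i) The lower bound has just been proved. The upper bound follows from Lemmas~\ref{Lupper} and \ref{Lmain} and \eqref{alpha}.

(ii) In view of \eqref{nec}, \eqref{alpha} and Lemma~\ref{Lmain}, it suffices to know that
\[
\|h\|_Y\lesssim\Big\|\Big(\sum_l|S_{I_l}h|^2\Big)^{1/2}\Big\|_Y .
\]
For $q\le2$ this is Lemma~\ref{LA}(ii). If $L_{2n}\lesssim L_n$, then each dyadic interval meets a bounded number of the $I_l$. The estimate then follows from the Marcinkiewicz multiplier theorem and Khinchine's inequality.

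(iii) For even $q$, Parseval's identity shows that $\|h_1\|_Y\le\|h_2\|_Y$ whenever $|\widehat{h_1}(n)|\le\widehat{h_2}(n)$ for all $n$. By Lemma~\ref{Lmain}, $\|\CC f\|_Y\lesssim\|\sum_l\alpha_lF_l\|_Y$, and \eqref{alpha} gives the upper bound. For the lower bound, use \eqref{synth} and note that the coefficients of $\CC(\sum_l|c_l|\varphi_l)$ are $\gtrsim|c_l|m_n$ on $I_l$.

(iv) Let $D_0=\{0\}$ and $D_j=[2^{j-1},2^j)$. For $\eta\in\DDD$ one has $\|h\|_Y^q\asymp\sum_j\|S_{D_j}h\|_Y^q$, by \cite[Proposition 9]{PdlR} and M.~Riesz's theorem. Each $D_j$ meets a bounded number of the $I_l$, so also $\|h\|_Y^q\asymp\sum_l\|S_{I_l}h\|_Y^q$. By Khinchine's inequality, the square function in (ii) has norm comparable to $(\sum_l|c_l|^q\|\mathcal F_l\|_Y^q)^{1/q}$. Taking the supremum over $c$ gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1} for $X=H^p$]
For $\gamma=1$, the function $\varphi_l$ is a multiple of a geometric sum, and $\|\varphi_l\|_{H^p}\asymp2^{-l/p}$. By \eqref{test}, $\sup_l2^{l/p}\|F_l\|_Y\lesssim A$. Now apply Theorem~\ref{T2}(i), whose constants depend only on $p$ and $q$ in this case.
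\end{proof}

We close the section with two examples which show that \eqref{Carleson} is not the right condition for general weights.

First let $\om(r)=e^{-1/(1-r)}$ and $d\mu(t)=(1-\sqrt t)^\kappa\om(\sqrt t)\,dt$, where $\kappa>0$. Laplace's method gives $\om_x\asymp x^{-3/4}e^{-2\sqrt x}$ for $x\ge1$, and
\[
L_n\asymp(n+1)^{1/2},\qquad m_n\asymp(n+1)^{-\kappa/2}.
\]
For $1<p<\infty$, the operator $\CC$ is bounded on $H^p$ if and only if $\kappa\ge2-1/p$. Necessity follows from \eqref{nec} and from \eqref{Dir} applied to $I=[4^l,4^{l+1})$. For sufficiency, note that $m_n$ is decreasing, so $|F_l(z)|\lesssim2^{-l\kappa}\min\{4^l,|1-z|^{-1}\}$. The condition of Theorem~\ref{T2}(ii) is then verified in the same way as \eqref{synth}.

Next let $\om\equiv1$, $d\mu=dt$ and $\nu(r)=e^{-1/(1-r)}$. In the orthonormal basis of monomials of $A^2_\nu$, the entries of $\CC$ with $k\le n$ are
\[
\lesssim\frac{n-k+1}{n+1}\,e^{-(n-k)/\sqrt{2n+1}} .
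\]
The row and column sums are bounded. So $\CC$ is bounded on $A^2_\nu$, although \eqref{Carleson} fails. Thus the necessity of \eqref{Carleson} in \cite[Section 4.1]{BP}, which is stated for all radial $\nu$, needs the hypothesis $\nu\in\DD$ used in its proof.

\section{Proof of Theorem \ref{T3}}\label{S5}

\subsection{Part (i)}
The second inequality is contained in \eqref{nec}. For the first, assume that $\|F_l\|_{H^p}\le2^{-l/p}$ for all $l$.

Let $n\in I_l$ and $I=[n-L_n/2,n]$. For $j\in I$ we have $L_j\ge L_n/2$, so $I\subset I_{l-1}\cup I_l$, where $I_{-1}=\emptyset$. Also $m_j\ge m_n/2$, by \eqref{lam} and the monotonicity of $\mu_j$. Hence \eqref{Dir} gives
\begin{equation}\label{mn}
m_nL_n\lesssim\sum_{j\in I}m_j\lesssim1 .
\end{equation}

We claim that
\begin{equation}\label{down}
\|F_l\|_{H^\sigma}\lesssim2^{-l/\sigma},\qquad1<\sigma<p .
\end{equation}
This is clear for $l=0$. Let $L=2^l\ge2$ and $I_l=[N,N']$. The quotients $\mu_n/\mu_{n-1}$ are non-decreasing and at most $1$. Let $N''$ be the largest $n\in(N,N']$ with $\mu_n/\mu_{n-1}\le1-1/L$, and put $N''=N$ if there is none. By \eqref{lam}, $b_{n-1}/b_n\ge1-1/L$ on $I_l$. Thus $m_n$ is non-increasing on $[N,N'']$. On $(N'',N']$ we have
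\[
m_n-m_{n-1}=\phi_nm_n,\qquad\phi_n=1-\frac{\mu_{n-1}}{\mu_n}\frac{b_{n-1}}{b_n},\qquad\|\phi\|_{BV}\lesssim\frac1L,
\]
because both quotients are monotone and differ from $1$ by at most $2/L$. Therefore
\[
(1-z)F_l=\phi*F_l+E,\qquad\|\phi*F_l\|_{H^p}\lesssim L^{-1-1/p},
\]
where $\|E\|_{H^\infty}\le2m_N+m_{N'}\lesssim1/L$ by \eqref{mn}. On the arc $|1-z|\le1/L$ we apply H\"older's inequality to $F_l$. On its complement we divide the last identity by $1-z$ and apply H\"older's inequality again. This proves \eqref{down}.

Now fix $1<\sigma<s$, and choose $\tau$ in Section~\ref{S4} so that $\tau<\min\{2,\sigma\}$ and $\tau'>p$. Let $f\in H^s$ be non-zero. By Lemma~\ref{Lmain} and \eqref{down}, the functions $h_l=S_{I_l}\CC f/\alpha_l$ satisfy
\[
\|h_l\|_{H^\sigma}\lesssim2^{-l/\sigma},\qquad\|h_l\|_{H^p}\lesssim2^{-l/p}.
\]
So $c\mapsto\sum_lc_lh_l$ maps $\ell^1$ with weight $2^{-l/\sigma}$ into $L^\sigma(\T)$, and $\ell^1$ with weight $2^{-l/p}$ into $L^p(\T)$. Real interpolation \cite[Theorems 5.3.1 and 5.6.1]{BL} gives $\|\sum_lc_lh_l\|_{L^s}^s\lesssim\sum_l2^{-l}|c_l|^s$. Taking $c_l=\alpha_l$ and using \eqref{alpha} for $X=H^s$, we obtain $\|\CC f\|_{H^s}\lesssim\|f\|_{H^s}$.\hfill$\square$

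\subsection{Part (ii)}
The hypotheses imply that $q>2$ and $1/q'>1/p$. We construct a weight for which $L_n$ doubles along long runs of intervals of equal length.

For $l\ge1$, let $t_l=\exp(-2^{-l})$. Let $M_l=4^{2K}$, where $K$ is the power of $2$ with $K\le l<2K$, so that $M_l\ge4^{l+1}$. Put $N_1=0$ and $N_{l+1}=N_l+M_l$. Define $\varepsilon_l$ by $\varepsilon_1=1$ and $\varepsilon_{l+1}t_{l+1}^{N_{l+1}}=\varepsilon_lt_l^{N_{l+1}}$, and let
\[
a_n=\max_l\varepsilon_lt_l^n,\qquad\chi_l(n)=\varepsilon_lt_l^n/a_n .
\]
Comparing consecutive terms, we see that $\chi_l=1$ on $[N_l,N_{l+1}]$ and
\begin{equation}\label{chi}
\chi_l(n)\le\exp\big(-2^{-l-1}\operatorname{dist}(n,[N_l,N_{l+1}])\big).
\end{equation}
It follows that $\sum_l\chi_l(n)\asymp1$ and $\|\chi_l\|_{\ell^{q'}}\lesssim M_l^{1/q'}$.

Define $\om$ by requiring that $\om(\sqrt t)\,dt$ be the sum over $l$ of the uniform measures of mass $\varepsilon_l$ on the real segments $[t_le^{-1/N_{l+1}},t_l]$. The $n$th moment of this sum is $1/b_n$, so $1/b_n\asymp a_n$. Let
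\[
\mu=\sum_l\gamma_l\varepsilon_l\delta_{t_l},\qquad\gamma_l=2^{-l/p}M_l^{-1/q'} .
\]
Then $m_n\asymp\sum_l\gamma_l\chi_l(n)$.

\smallskip
\emph{The testing conditions hold.} For $n\le N_{l+1}$ we have $b_{n-k}/b_n\lesssim t_l^k$, and hence $L_n\lesssim2^l$. So there is a fixed integer $l_0$ such that $I_{l+l_0}\subset[N_l,\infty)$ for all $l\geq1$. By the Hausdorff--Young inequality and \eqref{chi},
\[
\|F_{l+l_0}\|_{H^q}\le\Big(\sum_{n\ge N_l}m_n^{q'}\Big)^{1/q'}\lesssim\sum_{i\ge l-1}2^{-i/p}+\sum_{i\le l-2}2^{-i/p}e^{-2^{-i-1}M_{l-1}}\lesssim2^{-l/p}.
\]
Thus $\sup_l2^{l/p}\|F_l\|_{H^q}<\infty$.

Let $G=\sum_{k=M}^N(tz)^k$ be a geometric sum and $D=\sum_{k=M}^Nt^{k-N}$. Lemma~\ref{Llc} and \eqref{Dir} give $\|G\|_{H^p}\gtrsim t^ND^{1/p'}$. The sequence $\theta_n(G)$ is non-decreasing and at most $t^N\min\{D,L_n\}$. Therefore
\[
\|\CC G\|_{H^q}\lesssim t^N\sum_l\min\{D,2^l\}2^{-l/p}\lesssim t^ND^{1/p'}\lesssim\|G\|_{H^p},
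\]
which is condition (b).

\smallskip
\emph{The operator is unbounded.} Let $K$ be a power of $2$, let $M=4^{2K}$, and put
\[
f(z)=\sum_{k<4^K}(k+1)^{1/p-1}z^k .
\]
Summation by parts gives $|f(z)|\lesssim\min\{4^{K/p},|1-z|^{-1/p}\}$, so $\|f\|_{H^p}\lesssim K^{1/p}$. Let $K\le l<2K$ and $N_l+2^l\le n<N_{l+1}$. Then $m_n\gtrsim\gamma_l$, and $b_{n-k}/b_n\asymp t_l^k\asymp1$ for $k\le2^l$. Hence
\[
\widehat{\CC f}(n)\gtrsim\gamma_l2^{l/p}=M^{-1/q'} .
\]
These values of $n$ make up at least half of the interval $[N_K,N_{2K})$, which has length $KM$. All coefficients of $\CC f$ are non-negative, so \eqref{Dir} gives
\[
\|\CC f\|_{H^q}\gtrsim(KM)^{-1/q}\,KM\cdot M^{-1/q'}=K^{1/q'} .
\]
Since $1/q'>1/p$ and $K$ is arbitrarily large, $\CC:H^p\to H^q$ is unbounded.\hfill$\square$

\end{document}
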